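\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\centerline{{\bf A short proof of log-Sobolev-type inequalities for solutions}}

\centerline{{\bf to stationary Fokker--Planck--Kolmogorov equations}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Let $\gamma$ be the standard Gaussian measure and let $\mu=f\cdot\gamma$
be a probability solution to the stationary Fokker--Planck--Kolmogorov equation with
drift $-x+v$, where $|v|\in L^1(\mu)$. Bogachev, Shaposhnikov and Shaposhnikov obtained
a dimension-free bound on the integral of $f(\log(1+f))^\alpha$ for $\alpha<1/4$.
We give an elementary proof by testing the equation with the logarithm of the
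Ornstein--Uhlenbeck semigroup. It covers all $\alpha<1/2$ and gives a bound linear in
$\|v\|_{L^1(\mu)}$. A short additional argument reaches the optimal exponent $\alpha=1/2$.
Both results hold in infinite dimensions.

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\mathbb{R}^d$ and let
$L\varphi=\Delta\varphi-\langle x,\nabla\varphi\rangle$ be the Ornstein--Uhlenbeck operator.
We consider probability measures $\mu=f\cdot\gamma$ that solve the stationary
Fokker--Planck--Kolmogorov equation $\Delta\mu-{\rm div}\,(b\mu)=0$ with $b(x)=-x+v(x)$,
that is,
\begin{equation}\label{eq}
\int [L\varphi+\langle v,\nabla\varphi\rangle]\,d\mu=0
\quad \forall\,\varphi\in C_0^\infty(\mathbb{R}^d).
\end{equation}
Here $v$ is a Borel vector field with
$$
V:=\int |v|\,d\mu<\infty .
$$
When $|v|\in L^2(\mu)$, the function $\sqrt f$ has a gradient in $L^2(\gamma)$
by~\cite{BR}, and the logarithmic Sobolev inequality controls the entropy of~$f$.
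This route is closed for $|v|\in L^1(\mu)$, because $|\nabla f|$ need not be integrable
(see~\cite{BPS}). Nevertheless, Bogachev, Shaposhnikov and Shaposhnikov
\cite[Theorem~2.1]{BSS} proved that for $\alpha<1/4$
\begin{equation}\label{old}
\int f\bigl(\log(1+f)\bigr)^\alpha\,d\gamma\le
C(\alpha)\Bigl[1+V\bigl(\log(1+V)\bigr)^\alpha\Bigr],
\end{equation}
with $C(\alpha)$ independent of~$d$, and suggested that $1/4$ might be improvable to~$1/2$.
Their proof combines Wang's log-Harnack inequality, an optimal transportation plan, and
$L^1$ and Kantorovich estimates for the action of the Ornstein--Uhlenbeck semigroup
$\{T_t\}$ on distributional divergences. It then sums the increments of $T_tf$ in an
Orlicz norm. The later paper \cite{BKS} records the same range $\alpha<1/4$ for integrable
drifts, and we know of no improvement or other proof.

In this note (\ref{old}) is derived from the explicit formula for $T_t$ and Jensen's
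inequality. The semigroup is never applied to~$f$. Instead, we differentiate the integral
of $\log T_te^\varphi$ against $\mu$, where $0\le\varphi\le M$. The gradient of this
function is of order $\sqrt M$, uniformly in~$x$, so it can be paired with a field that is
merely integrable. The gain of $\sqrt M$ over $M$ produces the exponent~$1/2$.

The closest earlier argument is due to Bogachev, Kosov and Shaposhnikov
\cite[Theorem~2.1]{BKS}. They differentiate the integral of $T_t\varphi$ against $\mu$
and apply the result to level sets of~$f$, but assume that
$\exp(\varepsilon|v|^2)\in L^1(\mu)$ for some $\varepsilon>0$. Our change is to put a
logarithm inside the integral. The gradient bound in Lemma~\ref{lem} is not new: it is
the Ornstein--Uhlenbeck form of Hamilton's estimate~\cite{H} and also follows from the
reverse local logarithmic Sobolev inequality (see \cite[Section~5.5]{BGL}).
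We include its short proof.

\section{Main results}

The first theorem contains (\ref{old}). As usual, the exponent is taken nonnegative;
for negative exponents see Remark~\ref{neg}.

\begin{theorem}\label{main}
Let $\mu=f\cdot\gamma$ be a probability measure satisfying {\rm(\ref{eq})} with $V<\infty$.
Then for $0\le\alpha<1/2$
\begin{equation}\label{new}
\int f\bigl(\log(1+f)\bigr)^\alpha\,d\gamma\le 1+\frac{2\alpha}{1-2\alpha}\,(1+3V).
\end{equation}
In particular, {\rm(\ref{old})} holds with $C(\alpha)=8$ for all $\alpha\in[0,1/4]$.
\end{theorem}

The Ornstein--Uhlenbeck semigroup is given by
$$
T_tg(x)=\int g\bigl(e^{-t}x+\sqrt{1-e^{-2t}}\,y\bigr)\,\gamma(dy).
$$
We only use it for $g$ with $g-1\in C_0^\infty$. For such $g$ we have
$\partial_tT_tg=LT_tg=T_tLg$, and $T_tg\to\int g\,d\gamma$ pointwise as $t\to\infty$.
Integration by parts in $y$ gives
\begin{equation}\label{grad}
\nabla T_tg(x)=e^{-t}T_t\nabla g(x)
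=c_t\int y\,g\bigl(e^{-t}x+\sqrt{1-e^{-2t}}\,y\bigr)\,\gamma(dy),
\end{equation}
where
$$
c_t=\frac{e^{-t}}{\sqrt{1-e^{-2t}}},\qquad \int_0^\infty c_t\,dt=\frac{\pi}{2}.
$$

Identity (\ref{eq}) extends to every smooth function $u$ such that $u$, $\nabla u$ and
$Lu$ are bounded. Indeed, let $\chi_j(x)=\chi(x/j)$, where $\chi\in C_0^\infty$ equals $1$
near the origin. The functions $\nabla\chi_j$ and $L\chi_j$ are uniformly bounded and tend
to zero pointwise, so dominated convergence applies to (\ref{eq}) with $\varphi=\chi_ju$.

\begin{lemma}\label{lem}
Let $\varphi\in C_0^\infty$, $0\le\varphi\le M$, and $u_t=\log T_te^\varphi$. Then
$$
|\nabla u_t|\le c_t\sqrt{2M},\quad t>0.
$$
\end{lemma}

\begin{proof}
Fix $t$ and $x$. The function
$$
p(y)=\exp\Bigl(\varphi\bigl(e^{-t}x+\sqrt{1-e^{-2t}}\,y\bigr)-u_t(x)\Bigr)
$$
is a probability density with respect to $\gamma$, and $p\le e^M$ because $u_t\ge0$.
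By (\ref{grad}) we have $\nabla u_t(x)=c_tm$, where $m=\int y\,p(y)\,\gamma(dy)$.
Jensen's inequality gives
$$
e^{|m|^2}\le\int e^{\langle m,y\rangle}p(y)\,\gamma(dy)\le e^{M+|m|^2/2},
$$
so $|m|^2\le 2M$.
\end{proof}

\begin{proposition}\label{prop}
For every Borel function $\varphi$ with $0\le\varphi\le M$ we have
\begin{equation}\label{key}
\int\varphi\,d\mu\le\log\int e^\varphi\,d\gamma+\pi V\sqrt{M/2}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\varphi\in C_0^\infty$, since $\varphi$ is a $(\mu+\gamma)$-a.e.\ limit
of such functions with values in $[0,M]$. The function $u_t=\log T_te^\varphi$ satisfies
$$
\partial_tu_t=Lu_t+|\nabla u_t|^2\ge Lu_t .
$$
Since $1\le T_te^\varphi\le e^M$ and $\nabla e^\varphi$, $Le^\varphi$ are bounded, the
functions $u_t$, $\nabla u_t$, $\partial_tu_t$, and hence $Lu_t$, are bounded uniformly in
$(t,x)$. Therefore, by (\ref{eq}) and Lemma~\ref{lem},
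\begin{equation}\label{der}
\frac{d}{dt}\int u_t\,d\mu\ge\int Lu_t\,d\mu=-\int\langle v,\nabla u_t\rangle\,d\mu
\ge -V\sqrt{2M}\,c_t .
\end{equation}
Integrate over $t\in(0,\infty)$, using that $u_0=\varphi$ and
$u_t\to\log\int e^\varphi\,d\gamma$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\ell=\log(1+f)$ and $s\ge1$. Apply (\ref{key}) to $\varphi=sI_{\{\ell>s\}}$ with $M=s$.
Since $e^\varphi\le 1+f$, we obtain
$$
\mu(\ell>s)\le\frac{\log2}{s}+\frac{\pi V}{\sqrt{2s}}\le\frac{1+3V}{\sqrt s}.
$$
The case $\alpha=0$ is trivial, and for $0<\alpha<1/2$
$$
\int f\ell^\alpha\,d\gamma=\alpha\int_0^\infty s^{\alpha-1}\mu(\ell>s)\,ds
\le 1+\alpha(1+3V)\int_1^\infty s^{\alpha-3/2}\,ds ,
$$
which is (\ref{new}). For $\alpha\le1/4$ the right-hand side is at most $2+3V$. This gives
(\ref{old}) with $C(\alpha)=8$, because either $V\le2$ or $\log(1+V)\ge1$.
\end{proof}

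The proof of (\ref{old}) is now complete. To reach the exponent $1/2$, we use one test
function for all level sets of $f$ at once.

\begin{theorem}\label{endpoint}
Under the hypotheses of Theorem~{\rm\ref{main}},
\begin{equation}\label{half}
\int f\sqrt{\log(1+f)}\,d\gamma\le 4+8V .
\end{equation}
\end{theorem}

\begin{proof}
Take $\varphi_1,\ldots,\varphi_n\in C_0^\infty$ with $0\le\varphi_k\le k^2$ and set
$$
h_t=2^{-n}+\sum_{k=1}^n2^{-k}\bigl(T_te^{\varphi_k}\bigr)^{1/k}.
$$
Each function $H=(T_te^{\varphi_k})^{1/k}$ satisfies $\partial_tH\ge LH$ by the concavity
of $s^{1/k}$, and $|\nabla H|\le\sqrt2\,c_tH$ by Lemma~\ref{lem}. Both inequalities
pass to the convex combination~$h_t$. Hence for $u_t=\log h_t$ we have
$$
\partial_tu_t\ge Lu_t,\qquad |\nabla u_t|\le\sqrt2\,c_t .
$$
Since $1\le T_te^{\varphi_k}\le e^{k^2}$, the chain rule shows that $u_t$, $\nabla u_t$,
$\partial_tu_t$ and $Lu_t$ are again bounded. Thus (\ref{der}) holds with $M=1$, and
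integration in $t$ yields
\begin{multline}\label{multi}
\int\log\Bigl(2^{-n}+\sum_{k=1}^n2^{-k}e^{\varphi_k/k}\Bigr)\,d\mu\\
\le\log\Bigl(2^{-n}+\sum_{k=1}^n2^{-k}\Bigl(\int e^{\varphi_k}\,d\gamma\Bigr)^{1/k}\Bigr)
+\frac{\pi V}{\sqrt2}.
\end{multline}
By approximation, this is true for all Borel $\varphi_k$ with $0\le\varphi_k\le k^2$.

Choose $\varphi_k=k^2I_{\{\ell\ge k^2\}}$, where $\ell=\log(1+f)$. Then
$\int e^{\varphi_k}\,d\gamma\le2$, so the right-hand side of (\ref{multi}) is at most
$\log2+\pi V/\sqrt2$. The integrand on the left is nonnegative, and it is at least
$k(1-\log2)$ on the set $\{\ell\ge k^2\}$ for each $k\le n$. Hence it dominates
$(1-\log2)\min(n,\lfloor\sqrt\ell\rfloor)$. Letting $n\to\infty$, we get
$$
\int\sqrt\ell\,d\mu\le1+\frac{\log2+\pi V/\sqrt2}{1-\log2}\le4+8V,
$$
as required.
\end{proof}

For $v=\nabla f/f$, Theorem~\ref{endpoint} reduces to the known embedding of the Gaussian
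Sobolev class $W^{1,1}(\gamma)$ into $L\log^{1/2}L$ (see \cite{Led}, \cite{FH}).

\begin{remark}
\rm
The exponent $1/2$ cannot be increased, even for $d=1$. The density
$f_a(x)=\exp(ax-a^2/2)$ gives a solution with the constant field $v=a$. Let $a_n=2^n$ and
$p_n=c\,2^{-n}n^{-2}$, where $c$ is chosen so that $\sum_{n\ge1}p_n=1$. By linearity,
$f=\sum_np_nf_{a_n}$ gives a solution with
$$
v=\frac1f\sum_np_na_nf_{a_n},\qquad V=\sum_np_na_n<\infty .
$$
On the ray $[a_n,\infty)$, which has mass $1/2$ under $f_{a_n}\cdot\gamma$, we have
$f\ge p_ne^{a_n^2/2}$. Therefore, for every $\alpha>1/2$,
$$
\int f\bigl(\log(1+f)\bigr)^\alpha\,d\gamma\ge
\frac12\sum_np_n\Bigl(\log\bigl(1+p_ne^{a_n^2/2}\bigr)\Bigr)^\alpha=\infty .
$$
\end{remark}

\begin{remark}\label{neg}
\rm
Negative exponents carry no information. For $-1\le\alpha<0$ the left-hand side of
(\ref{old}) is at most $2$ for every probability density, since $\log(1+s)\ge s/(1+s)$.
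For $\alpha<-1$ no such estimate holds: for $f=f_a$ we have $V=|a|$, while the left-hand
side is at least $\int f_a^{1+\alpha}\,d\gamma=\exp(\alpha(1+\alpha)a^2/2)$.
\end{remark}

\section{Infinite-dimensional extensions}

Now let $\gamma$ be the countable power of the standard Gaussian measure on
$X=\mathbb{R}^\infty$, with Cameron--Martin space $H=l^2$. Denote by $\mathcal{FC}_0$
the set of functions $\varphi_0(x_1,\ldots,x_d)$, where $d\ge1$ and
$\varphi_0\in C_0^\infty(\mathbb{R}^d)$. On such a function $L$ and $\nabla$ act in the
variables $x_1,\ldots,x_d$. The next result sharpens \cite[Theorem~3.1]{BSS}, where absolute
continuity and (\ref{old}) were obtained in this setting.

\begin{theorem}
Let $\mu$ be a Borel probability measure on $X$ and let $v\colon X\to H$ be a Borel field
with $V:=\int|v|_H\,d\mu<\infty$. Suppose that identity {\rm(\ref{eq})} holds for all
$\varphi\in\mathcal{FC}_0$. Then $\mu$ has a density $f$ with respect to $\gamma$, and $f$
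satisfies {\rm(\ref{new})} and~{\rm(\ref{half})}.
\end{theorem}

\begin{proof}
The proofs of (\ref{key}) and (\ref{multi}) did not use the existence of a density.
If $\varphi$ and the $\varphi_k$ are smooth compactly supported functions of
$x_1,\ldots,x_d$, then $u_t$ depends only on these variables, and
$|\langle v,\nabla u_t\rangle|\le|v|_H|\nabla u_t|$. So both proofs apply unchanged,
with the cut-off taken in $x_1,\ldots,x_d$. By bounded approximation $(\mu+\gamma)$-a.e.,
the two inequalities extend first to Borel functions of finitely many variables, and then
to all Borel functions on $X$ with the stated bounds.

If $\gamma(A)=0$, then (\ref{key}) with $\varphi=MI_A$ gives $\mu(A)\le\pi V/\sqrt{2M}$
for every $M>0$. Hence $\mu(A)=0$, so $\mu=f\cdot\gamma$. The estimates for $f$ follow from
(\ref{key}) and (\ref{multi}) exactly as in Section~2.
\end{proof}

\begin{thebibliography}{9}

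\bibitem{BGL}
Bakry, D., Gentil, I., Ledoux, M.:
Analysis and geometry of Markov diffusion operators.
Springer, Cham (2014)

\bibitem{BKS}
Bogachev, V.I., Kosov, E.D., Shaposhnikov, A.V.:
Regularity of solutions to Kolmogorov equations with perturbed drifts.
arXiv:2104.04674 (2021)

\bibitem{BPS}
Bogachev, V.I., Popova, S.N., Shaposhnikov, S.V.:
On $L^1$-estimates for probability solutions to Fokker--Planck--Kolmogorov equations.
arXiv:1803.04568 (2018)

\bibitem{BR}
Bogachev, V.I., R\"ockner, M.:
Regularity of invariant measures on finite and infinite dimensional spaces and applications.
J.~Funct. Anal. 133, 168--223 (1995)

\bibitem{BSS}
Bogachev, V.I., Shaposhnikov, A.V., Shaposhnikov, S.V.:
Log-Sobolev-type inequalities for solutions to stationary Fokker--Planck--Kolmogorov equations.
arXiv:1805.09467 (2018)

\bibitem{FH}
Fukushima, M., Hino, M.:
On the space of $BV$ functions and a related stochastic calculus in infinite dimensions.
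J.~Funct. Anal. 183:1, 245--268 (2001)

\bibitem{H}
Hamilton, R.S.:
A matrix Harnack estimate for the heat equation.
Comm. Anal. Geom. 1:1, 113--126 (1993)

\bibitem{Led}
Ledoux, M.:
Isoperimetry and Gaussian analysis.
Lecture Notes in Math., V.~1648, pp.~165--294 (1996)

\end{thebibliography}
\end{document}
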